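\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\Q{\mathcal Q}
\def\A{\mathcal A}
\def\HH{\mathcal H}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\ind{\operatorname{ind}}
\def\nul{\operatorname{nul}}

\begin{document}
\title{The critical temperature and the Morse index of the melting hedgehog in the Landau--de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu proved that the melting hedgehog is stable when the reduced temperature $a^2$ is small and unstable when it is large. We close the gap between the two regimes: there is a critical value $a_*^2$ such that the hedgehog is stable if and only if $a^2\le a_*^2$. More generally, we show that its Morse index is nondecreasing in $a^2$ and grows logarithmically, and we classify the unstable modes. They include an octupolar mode, which loses stability exactly once.
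\end{abstract}

\section{Introduction}
This paper concerns the radially symmetric point defect of the Landau--de Gennes model of nematic liquid crystals, the \emph{melting hedgehog}
\[
H(x)=u(|x|)\,\bar H(x),\qquad \bar H=n\otimes n-\tfrac13 Id,\qquad n=\frac{x}{|x|},\quad x\in\RR^3 .
\]
We determine the sign of the second variation of the energy at $H$, under arbitrary $Q$-tensor perturbations, in the whole range below the supercooling temperature. The main tool is a monotonicity property of the second variation with respect to temperature. The results are stated in subsection \ref{ss:main}.

\subsection{Physical background and motivation}
A point defect can relieve its elastic energy in two ways. It can melt at its centre, as $H$ does, or it can develop a biaxial core, such as a small disclination ring. Computations \cite{MG,MHLM} indicate that the first mechanism prevails at high temperature and the second at low temperature. One therefore expects a single temperature at which $H$ ceases to be metastable. This is not evident from the equations. Cooling changes the profile $u$ as well as the potential, and it makes some coefficients of the second variation larger and others smaller.

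\subsection{Main results}\label{ss:main}
Let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices. For $a^2,b^2,c^2>0$ consider
\[
\mathcal F[Q;\Omega]=\int_\Omega\Big[\frac12|\nabla Q|^2-\frac{a^2}2|Q|^2-\frac{b^2}3\tr (Q^3)+\frac{c^2}4|Q|^4\Big]dx,\qquad Q\in H^1(\Omega;\mathcal S_0).
\]
We fix $b^2$ and $c^2$. Increasing $a^2$ corresponds to cooling. The profile of $H$ solves
\begin{equation}\label{ODE}
u''+\frac2ru'-\frac6{r^2}u=f(u)u,\qquad u(0)=0,\quad u(\infty)=s_+,
\end{equation}
where $f(u)=-a^2-\frac{b^2}3u+\frac{2c^2}3u^2$ and $s_+$ is the positive zero of $f$. The second variation at $H$ is the quadratic form on $H^1(\RR^3;\mathcal S_0)$ given by
\[
\Q(V)=\int_{\RR^3}\Big[\frac12|\nabla V|^2+\Big(\frac{c^2u^2}3-\frac{a^2}2\Big)|V|^2-b^2u\tr(\bar HV^2)+c^2u^2\tr^2(\bar HV)\Big]dx .
\]
Its index $\ind\Q$ is the largest dimension of a subspace on which it is negative definite. Its nullity $\nul\Q$ is the dimension of the kernel of the associated bilinear form. Our starting point is the following result.

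\begin{theorem}[Ignat, Nguyen, Slastikov, Zarnescu {\cite[Theorem 1.2]{INSZ}}]\label{thm:old}
There are $a_0^2,a_1^2>0$ with the following properties. If $a^2<a_0^2$, then $\Q\ge0$ and its kernel is spanned by $\partial_1H,\partial_2H,\partial_3H$. If $a^2>a_1^2$, then $\Q$ takes negative values.
\end{theorem}

We show that one can take $a_0^2=a_1^2$, and we describe what happens at that value.

\begin{theorem}\label{thm:main}
There is a universal constant $\tau_*\in(0,\frac12)$ such that the following holds with $a_*^2=\tau_*b^4/c^2$.
\begin{enumerate}
\item[(i)] If $0<a^2<a_*^2$, then $\Q\ge0$ and its kernel is spanned by $\partial_1H,\partial_2H,\partial_3H$.
\item[(ii)] If $a^2=a_*^2$, then $\Q\ge0$ and its kernel has dimension eight. It is spanned by the $\partial_iH$ and by five modes associated with the spherical harmonics of degree two.
\item[(iii)] If $a^2>a_*^2$, then $\Q$ is negative definite on a five-dimensional subspace of $C_c^\infty(\RR^3;\mathcal S_0)$, which contains a nonzero axially symmetric field.
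\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The hedgehog is a local minimizer of $\mathcal F[\,\cdot\,;\Omega]$ in $H+H^1_0(\Omega;\mathcal S_0)$ for every bounded open set $\Omega$ if and only if $a^2\le a_*^2$.
\end{corollary}

The value $a_*^2$ is the first of infinitely many thresholds, which together determine the index.

\begin{theorem}\label{thm:index}
There are two nondecreasing sequences $(A_n^+)_{n\ge1}$, $(A_n^-)_{n\ge1}$ tending to infinity and a finite number $A^{\rm oct}$, all universal multiples of $b^4/c^2$, such that
\[
a_*^2=A_1^+<\min\{A_2^+,A_1^-,A^{\rm oct}\},\qquad A_n^+\le A_n^-,
\]
and such that, for every $a^2>0$,
\begin{align*}
\ind\Q&=5\,\#\{n:A_n^+<a^2\}+5\,\#\{n:A_n^-<a^2\}+7\cdot\mathbf 1_{\{A^{\rm oct}<a^2\}},\\
\nul\Q&=3+5\,\#\{n:A_n^+=a^2\}+5\,\#\{n:A_n^-=a^2\}+7\cdot\mathbf 1_{\{A^{\rm oct}=a^2\}}.
\end{align*}
In particular, $\ind\Q$ is nondecreasing in $a^2$, and $H$ is nondegenerate modulo translations outside a discrete set of temperatures. Moreover,
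\[
\ind\Q=\frac{5\sqrt{15}}{4\pi}\log a^2+O(1)\qquad\text{as }a^2\to\infty .
\]
\end{theorem}

The three families correspond to even modes of degree two, odd (twisted) modes of degree two, and even modes of degree three. These are defined in subsection \ref{ss:sep}.

Stability under restricted perturbations was studied by Rosso and Virga \cite{RV}. Instability at low temperature is due to Gartland and Mkaddem \cite{GM}; see also \cite{Maj,DMP}. The profile was analysed in \cite{Lamy,ODE}, minimality on shells in \cite{CRM}, and the symmetry of minimizers in a limiting model with fixed norm in \cite{DSZ}. To our knowledge, Theorem \ref{thm:old} was the best available result on the stability of $H$ in $\RR^3$, and the degree-three instability has not been observed before. We use Theorem \ref{thm:old} to know that $\tau_*>0$. We do not compute $\tau_*$, and we do not decide whether $H$ is a global minimizer in the stable range.

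\subsection{Comparison with Ginzburg--Landau systems}
The degree-one Ginzburg--Landau vortex is minimizing for every value of the parameter \cite{MP,IN}, so it has no threshold. Planar vortices of higher degree in a disc do lose stability at a critical value \cite{Mir}. In that problem, varying the parameter amounts to varying the radius of the domain. Here the domain is the whole space, and it is the shape of the potential that varies.

\subsection{Sketch of the method}
We need the following facts about the profile. They are proved in \cite{ODE} and are recorded in this form in \cite[Theorem 1.6]{INSZ}.

\begin{theorem}[\cite{ODE}]\label{thm:ODE}
Problem \eqref{ODE} has a unique solution $u\in C^\infty([0,\infty))$. It is positive and strictly increasing on $(0,\infty)$, with $u'(0)=0<u''(0)$. For $r>0$, the function $w=ru'/u$ satisfies $0<w<2$ and
\begin{equation}\label{pbound}
(2-w)(2w+3)<-r^2f(u)<3(2-w)(w+1).
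\end{equation}
\end{theorem}

In Section \ref{s:red} we separate variables as in \cite{INSZ} and are left with three functionals of one variable. Section \ref{s:mon} contains the main step. We write a perturbation as a combination of $u'$ and $u/r^2$, normalised at the origin, and we keep the coefficients of this combination fixed while the temperature varies. The derivative of each functional is then the integral of a pointwise negative quadratic form. This depends on estimates for the variation of $u$ with temperature, which are proved in Section \ref{s:prof}. The key estimate says that the variation of $\log u$ is a \emph{convex function of $w$}. In Section \ref{s:ind} we count negative directions. Hardy-type decompositions are used throughout, following \cite{INSZ}; the two that we need are in the Appendix.

\section{Three reduced functionals. An instability result}\label{s:red}

\subsection{Normalization and bounds on the profile}
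Rescaling $Q$ and $x$ multiplies $\Q$ by a positive constant and preserves $a^2c^2/b^4$. We may therefore assume that
\[
a^2=\mu,\qquad b^2=3\delta,\qquad c^2=\tfrac32(1-\mu),\qquad \delta=1-2\mu,\qquad 0<\mu<\tfrac12 .
\]
In terms of the original constants, $\delta^{-2}=1+24a^2c^2/b^4$, so $\mu$ increases with $a^2$. Now $s_+=1$ and
\[
f=-(1-u)g,\qquad g=\mu+(1-\mu)u=\delta u+(1-\delta)\frac{1+u}2,\qquad f'=2g-1 .
\]
In particular $u\le g\le\frac{1+u}2$. We put $\hat f=f+uf'$ and $\tilde f=f+3\delta u$, and
\[
s=1-\frac w2,\qquad \sigma=r^2(1-u),\qquad p=-r^2f=\sigma g,\qquad k=3\delta r^2u .
\]
A dot denotes the derivative with respect to $t=\log r$.

\begin{lemma}\label{lem:prof}
For $r>0$ we have
\begin{gather}
\dot w=6-w-w^2-p=-\theta w(2-w)\quad\text{with }1<\theta(r)<2,\label{wdot}\\
s(14-8s)<p\le\tfrac{27}4,\qquad u^2<s<u,\label{sbound}\\
\sigma\le32u\,\frac{2-u}{2+u}\quad\text{where }u\le\tfrac34 .\label{sigma}
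\end{gather}
Moreover, $(1-u)+w+|p-6|\le Cr^{-2}$ with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
Relation \eqref{wdot} and the bounds on $p$ follow from \eqref{ODE} and \eqref{pbound}. Hence $s\to1$ at infinity, and $d\log s/d\log u=\theta$ gives $u^2<s<u$.

The logarithm of $r^2\sqrt{1-u^2}/u$ has $t$-derivative $2-w/(1-u^2)>0$. At $u=\frac34$ we have $r^2=p/((1-u)g)\le36$. Thus $r^2\le12\sqrt7\,u/\sqrt{1-u^2}$ for $u\le\frac34$. Since $12\sqrt7<32$ and $\sqrt{\frac{1-u}{1+u}}\le\frac{2-u}{2+u}$, we obtain \eqref{sigma}. Finally, $\sigma=p/g\le9$ for $u\ge\frac34$, while $w\le4(1-u)$ and $|p-6|\le3w$ everywhere.
\end{proof}

\subsection{Separation of variables}\label{ss:sep}
The functionals below are those of \cite[Section 3]{INSZ}. We derive them with tensor spherical harmonics \cite{RW} in order to keep track of multiplicities. Write
\[
V=v\bar H+n\otimes\alpha+\alpha\otimes n+T,
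\]
where $\alpha$ is tangent to $\mathbb S^2$ and $T$ is tangent, symmetric and trace-free. Then $\frac12|V|^2=\frac13v^2+|\alpha|^2+\frac12|T|^2$, and the zero-order part of the integrand of $\Q$ is $\frac13\hat fv^2+f|\alpha|^2+\frac12\tilde f|T|^2$.

Let $\nabla$ now be the covariant derivative on $\mathbb S^2$. The derivative of $V$ in a tangent direction $e$ has the three components
\[
\partial_ev-3\alpha\cdot e,\qquad ve+\nabla_e\alpha-Te,\qquad\nabla_eT+(e\otimes\alpha+\alpha\otimes e)^\circ,
\]
where ${}^\circ$ denotes the tangential trace-free part. After integration by parts, the angular part of the Dirichlet term is
\[
\int_{\mathbb S^2}\Big[\tfrac13|\nabla v|^2+2v^2+|\nabla\alpha|^2+5|\alpha|^2+\tfrac12|\nabla T|^2+|T|^2+4v\dv\alpha+4\alpha\cdot\dv T\Big].
\]

Let $Y$ be an $L^2$-normalised spherical harmonic of degree $\ell$, let $\lambda=\ell(\ell+1)$, and let $J$ be the rotation by $\pi/2$ of the tangent planes. For $X=(\xi,\eta,\zeta)(r)$, the \emph{even} and \emph{odd} fields of degree $\ell$ are, respectively,
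\[
(v,\alpha,T)=\Big(\xi Y,\ \frac{2\eta}\lambda\nabla Y,\ \frac{2\zeta}\lambda(\nabla^2Y)^\circ\Big),\qquad
(v,\alpha,T)=\Big(0,\ \frac{2\eta}\lambda J\nabla Y,\ \frac{2\zeta}\lambda J(\nabla^2Y)^\circ\Big).
\]
Only $\xi$ occurs when $\ell=0$, and $\zeta$ is absent when $\ell=1$. These fields form a complete orthogonal system. The rough Laplacian has eigenvalue $\lambda-1$ on the vector harmonics and $\lambda-4$ on the tensor harmonics. Also,
\[
\int|\nabla Y|^2=\lambda,\qquad\int|(\nabla^2Y)^\circ|^2=\frac{\lambda(\lambda-2)}2,\qquad\dv(\nabla^2Y)^\circ=-\frac{\lambda-2}2\nabla Y .
\]
Hence $\Q$ is an orthogonal sum over these sectors, each degree and parity having multiplicity $2\ell+1$. Degree zero contributes $\frac13\Phi_0(\xi)$, where $\Phi_0=\int_0^\infty[r^2\xi'^2+(6+r^2\hat f)\xi^2]dr$. For $\ell\ge1$, an even field contributes $\lambda^{-1}\Phi_\ell(\xi,\eta,\zeta)$ and an odd field contributes $\lambda^{-1}\Phi_\ell(0,\eta,\zeta)$. Here
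\begin{align*}
\Phi_\ell(X)&=\int_0^\infty\Big[r^2|X'|_\ell^2+\Gamma_\ell(X)+r^2\Big(\tfrac\lambda3\hat f\xi^2+4f\eta^2+(\lambda-2)\tilde f\zeta^2\Big)\Big]dr,\\
|X|_\ell^2&=\tfrac\lambda3\xi^2+4\eta^2+(\lambda-2)\zeta^2,\\
\Gamma_\ell(X)&=\tfrac\lambda3(\lambda+6)\xi^2+4(\lambda+4)\eta^2+(\lambda-2)^2\zeta^2-8\lambda\xi\eta-8(\lambda-2)\eta\zeta .
\end{align*}
The form $\Gamma_\ell$ is nonnegative, since it comes from the angular Dirichlet term. In the notation of \cite{INSZ}, $\Phi_\ell(X)=\Phi_{0,\ell}(\xi,2\eta,-\zeta)$.

\begin{lemma}\label{lem:stable}
For every $\mu$, the form $\Q$ is nonnegative on all sectors other than those governed by
\begin{equation}\label{three}
\Phi_2(\xi,\eta,\zeta),\qquad\Phi_2(0,\eta,\zeta),\qquad\Phi_3(\xi,\eta,\zeta).
\end{equation}
On these other sectors it vanishes only on the span of the $\partial_iH$.
\end{lemma}

\begin{proof}
Except for the odd fields of degree three, this is \cite[Proposition 4.1]{INSZ}. We include the short argument. Use \eqref{H1} for $\xi$ and \eqref{H2} for $\eta$ and $\zeta$, with $\nu=1$ if $\ell=1$ and $\nu=0$ otherwise. Dropping the derivative terms, we get
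\[
\Phi_0\ge4\int\xi^2,\qquad\Phi_1\ge\int\frac8w(\xi-w\eta)^2,\qquad\Phi_3(0,\eta,\zeta)\ge\int\big[40(\eta-\zeta)^2+10k\zeta^2\big].
\]
The derivative terms show that $\Phi_1=0$ only for multiples of $(u',u/r)$, which give the translations. For $\ell\ge4$ the integrand is at least
\[
\tfrac\lambda3(\lambda+4)\xi^2+4(\lambda-2)\eta^2+(\lambda-2)(\lambda-8)\zeta^2-8\lambda\xi\eta-8(\lambda-2)\eta\zeta .
\]
This is positive definite because $\lambda-2>\frac{12\lambda}{\lambda+4}+\frac{4(\lambda-2)}{\lambda-8}$ for $\lambda\ge20$.
\end{proof}

\subsection{Instability at $a^2=b^4/(2c^2)$}
For $\nu\in\{1,2\}$, let $\langle\cdot\rangle$ be the average with respect to the finite measure $u^2r^{-2\nu}dr$, and let $M_n=\langle w^n\rangle$. Integrating the $t$-derivative of $u^2r^{1-2\nu}w^n$ gives
\begin{equation}\label{mom0}
-n\langle w^{n-1}\dot w\rangle=2M_{n+1}-(2\nu-1)M_n .
\end{equation}
Together with \eqref{wdot}, this yields
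\begin{equation}\label{mom}
M_1=\nu-\frac12,\qquad\frac{2n+2\nu-1}{n+2}\le\frac{M_{n+1}}{M_n}\le\frac{4n+2\nu-1}{2n+2}.
\end{equation}

\begin{proposition}\label{prop:half}
If $\delta^2=\frac1{13}$, that is $a^2c^2/b^4=\frac12$, then $\Phi_2\big(\frac47\frac{u'}r,\frac u{r^2},\frac7{15}\frac{u'}r\big)<0$.
\end{proposition}

\begin{proof}
Take $\nu=2$. Then $M_1=\frac32$, $M_2\le\frac{21}8$, $M_3\ge\frac74M_2$ and $M_4\ge\frac95M_3$. By \eqref{wdot} and \eqref{mom0},
\[
\langle w^2p\rangle=6M_2-2M_3-\tfrac13M_4\le\tfrac{29}{20}M_2 .
\]
Next,
\[
-14f-20(\tilde f-\hat f)=7(1-\delta)-66\delta u+13(1+\delta)u^2>0,
\]
since the discriminant is $\frac{4356}{13}-336<0$. Therefore $E:=\langle w^2r^2(\tilde f-\hat f)\rangle\le\frac7{10}\langle w^2p\rangle\le1.015\,M_2$.

Apply \eqref{H1} to $u'/r$, and \eqref{H2} with $\nu=2$ to $u/r^2$. The boundary terms vanish. We find
\[
\frac{\Phi_2}{2\int u^2r^{-4}dr}=\frac{16}{49}(18+5M_2)-\frac{144}7+16-\frac{56}5+\frac{98}{225}(18-3M_2+E)\le-2.05+0.77M_2<0.\qedhere
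\]
\end{proof}

\section{Monotonicity of the reduced functionals}\label{s:mon}

\subsection{The variation of the profile}
The proof of the next proposition is given in Section \ref{s:prof}.

\begin{proposition}\label{prop:var}
The function $u/r^2$ is smooth in $(\mu,r)\in(0,\frac12)\times[0,\infty)$, and $\mu\mapsto u$ is continuous into $L^\infty$. Set
\[
\phi=\partial_\mu\log u,\qquad\psi=\phi(0)-\phi,\qquad j=\frac{\dot\psi}{2\psi},
\]
where $\phi(0)$ is the value at $r=0$. Then, for $r>0$:
\begin{enumerate}
\item[(a)] $0\le\phi\le2$;
\item[(b)] $\psi>0$ and $0\le j\le w$;
\item[(c)] $\psi\le r^2/(6+4w)$;
\item[(d)] $j\ge\frac5{18}$ where $u\le\frac13$.
\end{enumerate}
\end{proposition}

\subsection{The monotonicity formula}
Let $U=u/u''(0)$. For $Z_0=(\xi_0,\eta_0,\zeta_0)\in C_c^\infty(0,\infty)^3$ define
\[
\mathcal T_\mu Z_0=\Big(U'\xi_0,\ \frac U{r^2}\eta_0,\ \frac U{r^2}\zeta_0\Big).
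\]
The map $\mathcal T_\mu$ is a bijection of $C_c^\infty(0,\infty)^3$, and it preserves the condition that the first component vanishes.

\begin{proposition}\label{prop:mon}
Let $\ell\in\{2,3\}$ and $0<\mu_1<\mu_2<\frac12$. There is a continuous function $\omega:(0,\infty)\to(0,1]$ such that, for all $X\in C_c^\infty(0,\infty)^3$,
\[
\Phi_\ell^{\mu_2}(\mathcal T_{\mu_2}\mathcal T_{\mu_1}^{-1}X)\le\Phi_\ell^{\mu_1}(X)-\int_0^\infty\omega|X|^2dr .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Differentiation.} Fix $Z_0$. Let $(\xi,\eta,\zeta)=\mathcal T_\mu Z_0$ and $\bar\xi=\xi/w=U\xi_0/r$. By \eqref{H1}, and by \eqref{H2} with $\nu=2$,
\[
\Phi_\ell=\int_0^\infty\Big[\tfrac\lambda3r^2U'^2\xi_0'^2+\frac{U^2}{r^2}\big(4\eta_0'^2+(\lambda-2)\zeta_0'^2\big)+P_\ell+(\lambda-2)k\zeta^2\Big]dr,
\]
where $P_\ell=P_\ell(w;\bar\xi,\eta,\zeta)$ is
\[
P_\ell=\tfrac\lambda3\big((\lambda-2)w^2+12w\big)\bar\xi^2-8\lambda w\bar\xi\eta+4(\lambda-4+4w)\eta^2-8(\lambda-2)\eta\zeta+(\lambda-2)(\lambda-10+4w)\zeta^2 .
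\]
We have
\[
\partial_\mu U=-\psi U,\qquad\partial_\mu w=\dot\phi=-2j\psi,\qquad\partial_\mu k=\Big(\phi-\frac2\delta\Big)k .
\]
So $U$ and $U'=Uw/r$ decrease with $\mu$, and so do the derivative terms in $\Phi_\ell$. Each of $\bar\xi,\eta,\zeta$ has $\mu$-derivative $-\psi$ times itself. It follows that
\begin{equation}\label{formula}
-\frac d{d\mu}\Phi_\ell\ge\int_0^\infty2\psi B_\ell\,dr,\qquad B_\ell=P_\ell+j\,\partial_wP_\ell+\frac{\lambda-2}2K\zeta^2,
\end{equation}
where
\[
K=3k+\frac k\psi\Big(\frac2\delta-\phi(0)\Big).
\]
The coefficients are continuous in $(\mu,r)$. It therefore suffices to prove that $B_\ell$ is positive definite at every point, and then to integrate \eqref{formula} in $\mu$.

With $W=w+j$ and $Z=8W-8+K$, we have
\begin{align*}
\tfrac12B_2&=(4W^2+12W-4j^2)\bar\xi^2-24W\bar\xi\eta+(4+8W)\eta^2-16\eta\zeta+Z\zeta^2,\\
\tfrac14B_3&=(10W^2+12W-10j^2)\bar\xi^2-24W\bar\xi\eta+(8+4W)\eta^2-20\eta\zeta+\tfrac54(Z+12)\zeta^2 .
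\end{align*}
The coefficients of $\bar\xi^2$ are positive, because $j\le W/2$ by Proposition \ref{prop:var}(b).

\medskip\noindent\emph{Step 2. Lower bounds for $Z$.} By Proposition \ref{prop:var}(a) and (c),
\[
K\ge9\delta r^2u+6(1-\delta)u(14-8s).
\]
Suppose that $u\ge\frac13$. Then $r^2u\ge\frac{2u}{1-u^2}p\ge\frac34p$. By \eqref{sbound} we get $K\ge6s(14-8s)$, and so
\begin{equation}\label{Z1}
Z\ge8+68s-48s^2\qquad\text{if }u\ge\tfrac13 .
\end{equation}
Suppose that $u\le\frac13$. Then \eqref{sbound} and \eqref{sigma} give
\[
u(14-8s)\ge u(14-8u)\ge14u\frac{2-u}{2+u}\ge\frac7{16}\sigma .
\]
Since $g\le\delta u+\frac23(1-\delta)$ and $s\le\frac13$, we obtain
\[
K\ge\sigma\big(9\delta u+\tfrac{21}8(1-\delta)\big)\ge\tfrac{63}{16}\sigma g=\tfrac{63}{16}p\ge44s .
\]
Proposition \ref{prop:var}(d) then gives
\begin{equation}\label{Z2}
Z\ge10.2+28s\qquad\text{if }u\le\tfrac13 .
\end{equation}
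As $s>\frac19$ in \eqref{Z1}, we have $Z>10$ in both cases.

\medskip\noindent\emph{Step 3. Positivity of $B_2$.} After minimising in $\bar\xi$, we must show that $RZ>64$, where
\[
R=4+8W-\frac{36W^2}{W^2+3W-j^2}.
\]
We use two lower bounds for $R$. First, $j\le W/2$ gives
\begin{equation}\label{R1}
R\ge8(W+4)+\frac{192}{W+4}-76\ge32\sqrt6-76>\frac73 .
\end{equation}
Second, $W^2+3W-j^2=w(w+3)+j(2w+3)$, so the Cauchy--Schwarz inequality gives
\[
R\ge R_0+jR_1,\qquad R_0=4+8w-\frac{36w}{w+3},\qquad R_1=8-\frac{36}{2w+3}.
\]
The function $R_0$ is convex, and its tangent at $s=0$ gives $R_0\ge5.6-7.36s$. The function $R_1$ is concave. It is positive for $s<\frac58$, and $R_1\ge2.85-3.7s$ for $s\le\frac13$.

There are three cases. In the first two we use that a product of positive concave functions on an interval attains its minimum at an endpoint.
\begin{itemize}
\item Let $u\le\frac13$. Then $s\le\frac13$ and $j\ge\frac5{18}$, so $RZ\ge(6.3-8.4s)(10.2+28s)$. This product exceeds $64.2$ at $s=0$ and $68$ at $s=\frac13$.
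\item Let $u\ge\frac13$ and $s\le\frac5{12}$. Then $s>\frac19$ and $RZ\ge(5.6-7.36s)(8+68s-48s^2)$. This product exceeds $70$ at $s=\frac19$ and at $s=\frac5{12}$.
\item Let $s\ge\frac5{12}$. Then $u>\frac13$, and \eqref{Z1} gives $Z\ge28$. By \eqref{R1}, $RZ>65$.
\end{itemize}

\noindent\emph{Step 4. Positivity of $B_3$.} After minimising $\frac14B_3$ in $\bar\xi$, the coefficient of $\eta^2$ is at least
\[
8+4W-\frac{96W}{5W+8}=4+\frac{4(5W^2-11W+8)}{5W+8}>4 .
\]
The coefficient of $\zeta^2$ is at least $27.5$, and $4\cdot27.5>10^2$.
\end{proof}

\section{On the index of the reduced functionals}\label{s:ind}

\subsection{Counting negative directions}
Let $\HH$ be the completion of $C_c^\infty(0,\infty)^3$ for the norm
\[
\|X\|^2=\int_0^\infty r^2\big(|X'|^2+\xi^2+\zeta^2\big)dr .
\]
By Hardy's inequality this norm controls $\int|X|^2dr$. We regard the forms \eqref{three} as forms on $\HH$, or on its subspace $\{\xi=0\}$.

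\begin{proposition}\label{prop:count}
Each form in \eqref{three} has finite index $i(\mu)$ and finite nullity $d(\mu)$. These agree with its index and nullity on $H^1((0,\infty);r^2dr)$. The set $\{\mu:d(\mu)>0\}$ has no accumulation point in $[0,\frac12)$, and
\[
i(\mu)=\sum_{\mu'<\mu}d(\mu').
\]
\end{proposition}

\begin{proof}
The form
\[
\int_0^\infty r^2\Big(|X'|_\ell^2+\tfrac\lambda3\xi^2+3\delta(\lambda-2)\zeta^2\Big)dr+\int_0^1\Gamma_\ell(X)\,dr+4(\lambda-2)\int_1^\infty\eta^2dr
\]
is coercive on $\HH$. By Lemma \ref{lem:prof}, its integrand differs from that of $\Phi_\ell$ by $O(r^2)|X|^2$ near zero and by $o(1)(r^2\xi^2+\eta^2+r^2\zeta^2)$ at infinity. The difference is thus a compact form, so $i$ and $d$ are finite. By Lemma \ref{lem:prof} and Proposition \ref{prop:var}, $\Phi_\ell$ is norm continuous in $\mu$. Consequently
\begin{equation}\label{semi}
i(\mu)\le i(\mu')\le i(\mu')+d(\mu')\le i(\mu)+d(\mu)\qquad\text{for $\mu'$ near $\mu$.}
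\end{equation}

The indices on $\HH$ and on $H^1$ agree by density. To compare the kernels, let $X$ be in the kernel on $\HH$ and put $h=\min(r,L)$. Testing the equation with $h^2X$ gives
\[
\Phi_\ell(hX)=\int r^2h'^2|X|_\ell^2\,dr\le\int h^2|X|_\ell^2\,dr .
\]
For large $r$, the zero-order part of the integrand of $\Phi_\ell(X)$ is at least $2|X|_\ell^2$. Hence $\int h^2|X|_\ell^2dr$ is bounded independently of $L$, and $X\in H^1$.

Now let $\mu_1<\mu_2$, and take $\omega$ from Proposition \ref{prop:mon}. The continuous form $\Phi_\ell^{\mu_1}-\int\omega|X|^2$ is negative definite on a subspace of dimension $i(\mu_1)+d(\mu_1)$. By density we may choose this subspace inside $C_c^\infty$. Proposition \ref{prop:mon} then gives
\[
i(\mu_2)\ge i(\mu_1)+d(\mu_1).
\]
Combine this with \eqref{semi}. For $\mu'\ne\mu$ near $\mu$ we get $d(\mu')=0$, with $i(\mu')=i(\mu)$ if $\mu'<\mu$ and $i(\mu')=i(\mu)+d(\mu)$ if $\mu'>\mu$. Finally, $i=d=0$ for small $\mu$ by Theorem \ref{thm:old}.
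\end{proof}

\subsection{The functional $\Phi_3$}

\begin{proposition}\label{prop:oct}
The index of $\Phi_3$ is at most one for every $\mu$. It equals one when $\mu$ is close to $\frac12$.
\end{proposition}

\begin{proof}
\emph{Step 1. At most one negative direction.} Let $r_0$ be the point where $w=\frac12$. We show that $\Phi_3\ge0$ on the hyperplane $\{\eta(r_0)=0\}$. By density we may assume that $X\in C_c^\infty$ and that $\eta$ vanishes near $r_0$.

Use \eqref{H1} for $\xi$ and \eqref{H2} with $\nu=1$ for $\zeta$. For $\eta$, use \eqref{H2} on each side of $r_0$, with
\[
\nu=\frac{w+1}{2w-1}\quad(w>\tfrac12),\qquad\nu=\frac{1-3w}{1-w}\quad(w<\tfrac12).
\]
Put $N=\dot\nu+\nu-\nu^2+2\nu w$. Dropping the term with $k$ and minimising in $\xi$ and $\zeta$, we get
\begin{align*}
\tfrac14\Phi_3&\ge\int\Big[\Big(10+\frac{12}w\Big)\xi^2-24\xi\eta+(10+N)\eta^2-20\eta\zeta+5(2+w)\zeta^2\Big]dr\\
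&\ge\int(N-D)\eta^2dr,\qquad D=\frac{w(84+22w)}{(5w+6)(w+2)} .
\end{align*}
On each side $d\nu/dw<0$, so \eqref{wdot} gives $\dot\nu\ge-w(2-w)\,d\nu/dw$. For $w>\frac12$ this yields
\[
N\ge w+1+\frac3{2w-1}=\frac{10+w}3+\frac{4(2-w)^2}{3(2w-1)},\qquad
\frac{10+w}3-D=\frac{5(2-w)(12-2w-w^2)}{3(5w+6)(w+2)}\ge0 .
\]
For $w<\frac12$ it yields
\[
N\ge w\Big(8-\frac{2w^2}{(1-w)^2}\Big)\ge w(8-4w),\qquad w(7-4w)-D=\frac{w^2(42-29w-20w^2)}{(5w+6)(w+2)}\ge0 .
\]
Thus $N\ge D$ on both sides.

\medskip\noindent\emph{Step 2. A negative direction.} Let $\Phi_3^0=\Phi_3-10\int k\zeta^2dr$ and
\[
X=\Big(\frac{u'}2,\ \frac ur,\ \frac{7-w}8\cdot\frac ur\Big).
\]
By \eqref{H1}, and by \eqref{H2} with $\nu=1$, we have $\frac14\Phi_3^0(X)=\int I\,u^2r^{-2}dr$, where
\[
I=\frac5{32}-\frac{183}{64}w+\frac{25}{16}w^2+\frac5{64}w^3+\frac5{128}\dot w^2\le\frac5{32}-\frac{163}{64}w+\frac{25}{16}w^2 .
\]
Here we used $w^3\le2w^2$ and $\dot w^2\le4w(2-w)$. By \eqref{mom} with $\nu=1$, we have $M_1=\frac12$ and $M_2\le\frac58$. Hence $\langle I\rangle\le-\frac9{64}$. By Lemma \ref{lem:prof}, it follows that $\Phi_3^0(X)\le-c_0$ with $c_0>0$ independent of $\mu$.

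Multiply $X$ by a standard cut-off $\chi(r/L)$. This changes $\Phi_3^0$ by $O(1/L)$, uniformly in $\mu$, and the term with $k$ is then $O(\delta L^3)$. Choosing first $L$ large and then $\delta$ small, we obtain $\Phi_3(\chi X)<0$.
\end{proof}

\subsection{The functional $\Phi_2$ as $a^2\to\infty$}
The logarithm in the next proposition is the usual one for a supercritical inverse-square potential; compare \cite{KS}. That such a potential destabilises $H$ when $b^2$ is small was shown in \cite[Section 2.2]{INSZ}.

\begin{proposition}\label{prop:log}
As $\delta\to0$, both $\Phi_2(\xi,\eta,\zeta)$ and $\Phi_2(0,\eta,\zeta)$ have index $\frac{\sqrt{15}}{4\pi}\log\frac1\delta+O(1)$.
\end{proposition}

\begin{proof}
Put $X=r^{-1/2}\tilde X(t)$ and $L=\frac12\log\frac1\delta$, so that $k=3ue^{2(t-L)}$. All constants below are independent of $\delta$. We have
\[
\tfrac14\Phi_2(0,\eta,\zeta)=\int_\RR\Big[\dot{\tilde\eta}^2+\dot{\tilde\zeta}^2+\big(\tfrac{41}4-p\big)\tilde\eta^2-8\tilde\eta\tilde\zeta+\big(\tfrac{17}4-p+k\big)\tilde\zeta^2\Big]dt .
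\]
When $p=6$ and $k=0$, the potential matrix has eigenvalues $\frac{25}4$ and $-\frac{15}4$.

Choose $t_0$ such that $\hat f\ge\frac12$ for $t\ge t_0$. On that half-line, the terms of $\frac14\Phi_2$ that contain $\xi$ are bounded below by $-144e^{-2t}\tilde\eta^2$. We apply Dirichlet--Neumann bracketing at $t_0$ and $L$.

On $(-\infty,t_0)$, the potential of $\Phi_2$ is at least $(\frac14-Ce^{2t})|\tilde X|_2^2$. On $(L,\infty)$ it is bounded below, and it is positive for $t\ge L+C$. Each of these two pieces has bounded index.

On $(t_0,L)$, Lemma \ref{lem:prof} shows that the index lies between those of the two decoupled problems with potentials $\frac{25}4\pm\mathcal V$ and $-\frac{15}4\pm\mathcal V$, where $\mathcal V=C(e^{-2t}+e^{2(t-L)})$. The component with $\frac{25}4$ has bounded index. For the other component put $\kappa=\sqrt{15}/2$. Its Pr\"ufer angle has derivative $\kappa+O(\mathcal V)$, and $\int_{t_0}^L\mathcal V\,dt$ is bounded. Its index is therefore $\kappa L/\pi+O(1)$, with either boundary condition.
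\end{proof}

\subsection{Proof of the main theorems}
List the values of $a^2$ at which $\Phi_2(\xi,\eta,\zeta)$ has a kernel, repeated according to nullity, as $A_1^+\le A_2^+\le\cdots$. Define $A_n^-$ in the same way for $\Phi_2(0,\eta,\zeta)$. By Propositions \ref{prop:count} and \ref{prop:log}, both sequences are infinite, positive and tend to infinity. Restricting a form cannot increase its index, so $A_n^+\le A_n^-$.

By Propositions \ref{prop:count} and \ref{prop:oct}, $\Phi_3$ has a kernel at exactly one value $A^{\rm oct}$, and this kernel is one-dimensional. The formulas for $\ind\Q$ and $\nul\Q$ now follow from subsection \ref{ss:sep}, Lemma \ref{lem:stable} and Proposition \ref{prop:count}. The asymptotic formula follows from Proposition \ref{prop:log}, since $\log\frac1\delta=\frac12\log a^2+O(1)$.

Set $a_*^2=A_1^+$. Proposition \ref{prop:half} gives $a_*^2<b^4/(2c^2)$. At $a^2=a_*^2$ the form $\Phi_2$ is nonnegative, and we apply the usual Perron--Frobenius argument. The coupling terms have negative coefficients. So if $(\xi,\eta,\zeta)\ne0$ is in the kernel, then so is $(|\xi|,|\eta|,|\zeta|)$. The strong maximum principle and the coupling show that none of the three components vanishes anywhere on $(0,\infty)$. Hence the kernel is one-dimensional and meets $\{\xi=0\}$ only in zero. This proves $A_1^+<A_2^+$ and $A_1^+<A_1^-$.

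Next, as in \cite[Lemma 4.2]{INSZ},
\begin{multline*}
\Phi_3(\xi,\eta,\zeta)-\Phi_2\big(\sqrt2\,\xi,\eta,\sqrt{5/2}\,\zeta\big)\\
=\int_0^\infty\Big[24\xi^2+24\eta^2+60\zeta^2-(96-48\sqrt2)\xi\eta-(80-16\sqrt{10})\eta\zeta\Big]dr,
\end{multline*}
and the integrand is positive definite. Thus $A_1^+<A^{\rm oct}$. This proves Theorem \ref{thm:index} and parts (i) and (ii) of Theorem \ref{thm:main}.

For part (iii), choose $X\in C_c^\infty(0,\infty)^3$ with $\Phi_2(X)<0$. The corresponding even fields, with $Y$ ranging over the harmonics of degree two, form the required subspace. The zonal harmonic gives an axially symmetric field. \qed

\subsection{Proof of Corollary \ref{cor}}
For $a^2>a_*^2$ the claim follows from Theorem \ref{thm:main}(iii). Let $a^2\le a_*^2$. We argue as in \cite[Corollary 1.4]{INSZ}. If $\Q$ were not coercive on $H_0^1(\Omega;\mathcal S_0)$, Rellich's theorem would give a nonzero $V$ in that space with $\Q(V)=0$. Extended by zero, $V$ lies in the kernel of $\Q$. Its radial components solve linear systems of ordinary differential equations on $(0,\infty)$ and vanish for large $r$. So $V=0$, a contradiction. Since
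\[
\mathcal F[H+V;\Omega]-\mathcal F[H;\Omega]=\Q(V)+O(\|V\|_{H^1}^3)
\]
for small $V$, local minimality follows. \qed

\section{Proof of Proposition \ref{prop:var}}\label{s:prof}
\noindent\emph{Step 1. The equation for $\phi$.} Fix $\mu_0$. We look for solutions of the Euler--Lagrange equation with parameter $\mu$ in the form $H_{\mu_0}+V$, with $V\in H^2(\RR^3;\mathcal S_0)$ radially symmetric. The equation is a smooth map into $L^2$, because $\partial_\mu f=-(1-u)^2=O(r^{-4})$. Its linearisation acts on the profile as $-\Delta+6r^{-2}+\hat f$. This operator is injective by Lemma \ref{lem:stable}, and hence invertible, since $\hat f\to1$ at infinity.

The implicit function theorem, the uniqueness in Theorem \ref{thm:ODE} and elliptic regularity now give the stated dependence on $\mu$. They also show that $\phi$ is a smooth even function of $r$ which tends to zero at infinity.

Put $q=r^2uf'(u)$ and
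\[
\A=-\partial_t^2-(1+2w)\partial_t+q .
\]
We differentiate the equation $\dot w=6-w-w^2+r^2f$ in $\mu$ and in $t$. Since $\partial_\mu w=\dot\phi$, we obtain
\begin{equation}\label{Aphi}
\A\phi=r^2(1-u)^2,\qquad\A w=2p,\qquad\A1=q .
\end{equation}

\noindent\emph{Step 2. A maximum principle.} Let $\Xi$ be bounded on a possibly unbounded $t$-interval. Suppose that $\A\Xi\ge0$ there and that $\Xi\ge0$ at the finite endpoints. We claim that $\Xi\ge0$.

Indeed, the function $h=r+r^{-1}+Mw$ satisfies
\[
\A h=r(q-2-2w)+r^{-1}(q+2w)+2Mp .
\]
The sum of the first two terms is positive near $r=0$ and near $r=\infty$. So $\A h>0$ everywhere if $M$ is large. The quotient $\Xi/h$ tends to zero at the infinite ends, and it cannot have a negative interior minimum. This proves the claim.

Since $g\ge\mu$, a first consequence is
\begin{equation}\label{crude}
0\le\phi\le\frac w{2\mu}.
\end{equation}

\noindent\emph{Step 3. Proof of (a).} We show that $\bar\phi=\frac37w+\frac87(1-u)^2$ is a supersolution. This suffices, because $\bar\phi\le2$. From $\ddot u+\dot u=(6-p)u$ and $f'=2g-1$ we find
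\[
\A(1-u)^2=u(1-u)(12-\sigma)+2uw^2(2-3u).
\]
Hence
\[
\mathcal E:=7\A(\bar\phi-\phi)=96u(1-u)+16uw^2(2-3u)+6p-\sigma(1-u)(7+8u).
\]

Let $u\le\frac23$. By \eqref{pbound} and \eqref{sbound}, $2w^2\ge6+w-p\ge8-2u-p$. After this substitution the coefficient of $p$ is $6-8u(2-3u)>0$, and $p\ge\sigma u$. Thus
\[
\mathcal E\ge16u(14-20u+3u^2)-\sigma(7-5u+8u^2-24u^3).
\]
The last cubic is decreasing and equals $\frac19$ at $u=\frac23$, so it is positive. By \eqref{sigma},
\[
\mathcal E\ge\frac{16u^2}{2+u}\big(8-56u+115u^2-48u^3\big)=\frac{16u^2}{2+u}\Big[\Big(u-\frac3{10}\Big)^2\Big(\frac{431}5-48u\Big)+\frac u{25}+\frac{121}{500}\Big]>0 .
\]

Let $u\ge\frac23$. Then $w\le4(1-u)$ and $(1-u)(3u-2)\le\frac1{12}$. Also $\sigma\le p/u<12$ and $(1-u)(7+8u)-6u\le\frac13(1-u)$. Therefore
\[
\mathcal E\ge(1-u)\Big(96u-\frac{64}3u-4\Big)>0 .
\]

\noindent\emph{Step 4. Proof of (b).} Since $w$ decreases from $2$ to $0$, we can write $\phi=G(w)$. We claim that $G$ is convex. The proof is a count of sign changes, in the classical spirit of variation-diminishing operators \cite{Karlin}.

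If $G$ is not convex, there are constants $\beta_0,\beta_1$ such that $\Xi=\phi-\beta_0-\beta_1w$ has the signs $-,+,-$ at three successive points. By Step 2, every maximal interval on which $\Xi$ has a strict sign contains a point where $\A\Xi$ has the same strict sign. By \eqref{Aphi}, $\A\Xi=r^2\Pi(u)$, where
\[
\Pi(u)=(1-u)^2-\beta_0uf'(u)-2\beta_1(1-u)g(u)
\]
is a polynomial of degree at most two. So $\Pi$ has the signs $-,+,-$ at three successive points of $(0,1)$. This forces
\[
\Pi(0)=1-2\mu\beta_1<0,\qquad\Pi(1)=-\beta_0<0 .
\]
But then \eqref{crude} gives $\Xi<0$ everywhere, a contradiction. The claim is proved.

As $G$ is convex and nonnegative with $G(0+)=0$, we have
\[
0\le G'(w)\le\frac{G(2-)-G(w)}{2-w}=\frac\psi{2-w}.
\]
By \eqref{wdot}, the function $m=\dot\psi=\theta w(2-w)G'(w)$ thus satisfies $0\le m\le2w\psi$. Moreover, \eqref{Aphi} reads
\begin{equation}\label{m}
\dot m+(1+2w)m=r^2S,\qquad S=(1-u)^2-\phi\,uf'(u).
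\end{equation}
Since $S\to1$ as $r\to0$, the function $m$ does not vanish identically near $r=0$. Hence $\psi>0$, and (b) follows.

\medskip\noindent\emph{Step 5. Proof of (c) and (d).} From (a) and $2u-1\le f'\le u$ we get
\[
(1-u)^2-2u^2\le S\le1 .
\]
Fix $t_1$ and let $w_1=w(t_1)$. For $t\le t_1$ we have $w\ge w_1$, so \eqref{m} gives $\dot m+(1+2w_1)m\le e^{2t}$. Since $m\to0$ as $t\to-\infty$, it follows that $m\le e^{2t}/(3+2w_1)$ for $t\le t_1$. One more integration gives (c).

Finally, let $m_1=m-\frac59\psi$. Where $u\le\frac13$ we have $S\ge\frac29$. There, by \eqref{m} and (c),
\[
\dot m_1+\Big(\frac{14}9+2w\Big)m_1=r^2S-\frac59\Big(\frac{14}9+2w\Big)\psi\ge r^2\Big(\frac29-\frac59\cdot\frac{25}{63}\Big)>0 .
\]
As $m_1\to0$ when $t\to-\infty$, we conclude that $m_1\ge0$ in this region. This is (d). \qed

\appendix
\section{Two Hardy-type decompositions}
Both identities below are instances of \cite[Lemma A.1]{INSZ}. For smooth $h>0$ and $y\in C_c^\infty(0,\infty)$, integration by parts gives
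\[
\int r^2y'^2dr=\int\Big[r^2h^2\big((y/h)'\big)^2-\frac{\ddot h+\dot h}h\,y^2\Big]dr .
\]
Differentiating \eqref{ODE} shows that $h=u'$ satisfies $(\ddot h+\dot h)/h=r^2\hat f+8-12/w$. Hence
\begin{equation}\label{H1}
\int r^2(y'^2+\hat fy^2)\,dr=\int\Big[r^2u'^2\big((y/u')'\big)^2+\Big(\frac{12}w-8\Big)y^2\Big]dr .
\end{equation}
If $\nu=\nu(t)$ is smooth and $h=u\exp(-\int\nu\,dt)$, then \eqref{wdot} gives
\begin{equation}\label{H2}
\int r^2(y'^2+fy^2)\,dr=\int\Big[r^2h^2\big((y/h)'\big)^2+(\dot\nu+\nu-\nu^2+2\nu w-6)y^2\Big]dr .
\end{equation}
For constant $\nu$ one has $h=u/r^\nu$. Replacing $f$ by $\tilde f$ on the left of \eqref{H2} adds $\int ky^2dr$ on the right. The lower bounds derived from these identities extend to $H^1$ by density and Fatou's lemma.

\end{document}
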